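# Quantum spin flows are stably AF

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the time evolution of a quantum spin system, in any dimension and with any phase diagram, becomes an inner perturbation of an AF flow once a sequence of decoupled spins is added. The added spins cannot always be omitted: the Heisenberg ferromagnet on a Bethe lattice is not a cocycle perturbation of an AF flow. For free fermions they can be omitted: every quasi-free flow of the CAR algebra is an inner perturbation of an AF flow. This answers a question of Bratteli and Kishimoto.

## 1. Introduction

Let $\alpha$ be a flow on a unital C\*-algebra, with generator $\delta$. For $k=k^*$, let $\alpha^k$ be the flow generated by $\delta+\operatorname{ad}ik$. An *AF flow* leaves invariant each member of an increasing sequence of finite-dimensional subalgebras with dense union. Its local Hamiltonians commute, as in a classical lattice model [S].

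We call $\alpha$ *approximately AF* if it is a cocycle perturbation of an AF flow. Equivalently, $\alpha^k$ is an AF flow for suitable $k$ of arbitrarily small norm (see [BK, §3]).

**Previous results.** Kishimoto [K3, Theorem 1.1] proved that a flow on a unital AF algebra is approximately AF if and only if there are increasing finite-dimensional subalgebras $F_j$, with dense union, such that
$$\sup_{0\le t\le1}\operatorname{dist}(\alpha_t(F_j),F_j)\to0.\tag{1}$$
His stated concern was to decide which flows of physical models are approximately AF.

- Flows on UHF algebras that are not approximately AF were constructed in [K1]. Both [BK] and [K3] record that no quantum lattice model was known to be an example.
- Bratteli and Kishimoto [BK] asked whether quasi-free flows are approximately AF. They also left open the weaker question of whether the almost fixed point algebra of such a flow has real rank zero.
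- For approximately inner $\alpha$, Kishimoto [K2] characterized when the tensor product with a universal UHF flow is a cocycle perturbation of a UHF flow. His condition forces uniqueness of KMS states.
- Under a quasi-diagonality assumption, Kishimoto and Robinson [KR] obtained, after a cocycle perturbation, invariant subalgebras that are residually finite-dimensional.

The classification theorems for Rokhlin flows [Sz] and for flows on the hyperfinite II$_1$ factor [HM] do not address this problem.

**New results.** A flow on a UHF algebra has a *local core* if the union of some increasing sequence of unital matrix subalgebras is a core for $\delta$. This holds for every bounded finite-range interaction on a graph of bounded degree, and for the long-range interactions of [BR, Theorem 6.2.4].

**Theorem A.** *Let $\alpha$ be a flow with a local core. Let $(\lambda_j)$ be a real sequence having nonzero cluster points arbitrarily close to $0$, and put $\gamma_t=\bigotimes_j\operatorname{Ad}\operatorname{diag}(1,e^{i\lambda_jt})$. Then $\alpha\otimes\gamma$ is approximately AF.*

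**Theorem B.** *For every self-adjoint operator $h$ on a separable Hilbert space, the quasi-free flow $a^*(\xi)\mapsto a^*(e^{ith}\xi)$ of the CAR algebra is approximately AF.*

**Theorem C.** *The flow of the spin-$\frac12$ Heisenberg ferromagnet on a regular tree of degree at least three is not approximately AF.*

**Corollary D.** *The following flows are approximately AF, with no added spins.*

1. *The flow of any XX chain with bounded couplings and transverse fields.*
2. *Almost surely, the flow of $\sum_{x\sim y}J_{xy}\,\vec\sigma_x\cdot\vec\sigma_y+\sum_x b_x\sigma^3_x$ on $\mathbb Z^d$. Here $(J_{xy})$ and $(b_x)$ are independent bounded i.i.d. families, each with a neighbourhood of $0$ in its support.*

Tensoring with $\gamma$ does not change the KMS simplices. So continuous symmetry breaking at positive temperature, the obstruction considered in [BK, Remark 2.4], does not prevent a flow from being approximately AF. In Theorem B, if $h$ has absolutely continuous spectrum, the Kato–Rosenblum theorem shows that no trace-class perturbation of $h$ suffices. We do not decide whether the translation-invariant Heisenberg model on $\mathbb Z^d$ is approximately AF without added spins.

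**Method.** We compare the flow with flows that leave a large matrix algebra invariant, after tensoring both with finite heat baths. Ratios of partition functions then act as scalars. They supply partitions of unity in the inverse temperature, so it suffices to treat one $\beta\in[-\infty,\infty]$ at a time.

Several ideas are adapted from the classification of C\*-algebras: tracial approximation followed by stable uniqueness (Lin, Dadarlat–Eilers), absorption of small defects (Matui–Sato), Cuntz–Pedersen equivalence, comparison by random matrices (Haagerup–Thorbjørnsen), and Hahn–Banach arguments for nuclear maps (Kirchberg–Rørdam). The use of positive polynomials follows Handelman's work on product-type actions.

## 2. Preliminaries

Let $\bigcup A_n$ be a local core in the UHF algebra $A$, with $A_0=\mathbb C$. Put $B_n=A\cap A_n'$, and let $\mathbb E_n:A\to B_n$ be the average over the unitary group of $A_n$. "Smooth" means in the domain of $\delta$.

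On a smooth finite-dimensional subalgebra $F$ we have $\delta=\operatorname{ad}ih_F$ for some $h_F=h_F^*\in A$. Write $h_n=h_{A_n}$, with $h_0=0$. Approximate each $h_{n+1}-h_n\in B_n$ by a self-adjoint element of $B_n\cap\bigcup A_l$, with summable errors. After an inner perturbation and passage to a subsequence, we may therefore assume
$$h_n\in A_{n+1}.$$

Let $\mathcal S_m$ be the set of self-adjoint $k\in B_m$ such that $\alpha^k$ leaves invariant a full matrix algebra containing $A_m$. For every smooth matrix algebra $F\supset A_{m+1}$,
$$h_m-h_F+(F\cap B_m)_{sa}+(A\cap F')_{sa}\subset\mathcal S_m.\tag{2}$$

We use four elementary facts.

**(E1) Polar parts.** If $a$ is smooth and $a^*a\ge c^2>0$, then $v=a|a|^{-1}$ satisfies $\|\delta v\|\le2\|\delta a\|/c$. Indeed, $X=v^*\delta v$ solves $X|a|+|a|X=v^*\delta a-(\delta a)^*v$, and $(1-vv^*)\delta v=(1-vv^*)(\delta a)|a|^{-1}$. Applying this to a column gives $\|\delta(a(c^2+a^*a)^{-1/2})\|\le2\|\delta a\|/c$ for every smooth $a$.

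**(E2) Minimax.** Consider a convex family of continuous affine functions on a compact convex set. If at each point some member is negative, then one member is negative everywhere. Closure under rational convex combinations suffices.

**(E3) Averaging.** If finitely many self-adjoint elements are negative on all invariant states, then a common finite convex combination of time translations makes them negative operators.

**(E4) Local approximation.** A smooth finite-dimensional subalgebra containing $A_n$ can be conjugated into some $A_l$ by a unitary of $B_n$ arbitrarily close to $1$ in the graph norm. This is Glimm's perturbation of matrix units, carried out in the Banach \*-algebra $D(\delta)$.

We also quote the following results.

- **Perturbed states** ([A], [BR, §5.4], [D], [T, Ch. IX]). Fix $\beta\ne0$. For a faithful normal positive functional $\psi$, let $\psi^k$ be its unnormalized Araki perturbation by $-\beta k$. Then $(\psi^k)^l=\psi^{k+l}$ and $\psi^k(1)\le\psi(e^{-\beta k})$. The $\psi^k$ are norm dense in the normal positive functionals. If $\psi_\nu\to\psi$ in norm and $k_\nu\to k$ strongly, then $\psi_\nu^{k_\nu}\to\psi^k$ in norm and $[D\psi_\nu:D\psi]_t\to1$ strongly. The map $\omega\mapsto\omega^k$ is an affine bijection between the $\beta$-KMS functionals of $\alpha$ and $\alpha^k$, weak\* continuous on bounded sets.
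- **Type III$_1$** ([H], [CS]). There is only one injective III$_1$ factor with separable predual. Any two of its normal states are approximately unitarily equivalent in norm.
- **Positive energy** ([BR, Theorem 3.2.46]). A *positive energy representation* is a covariant representation $(\pi,H)$ with $H\ge0$. The implementing operator can then be chosen positive and affiliated with $\pi(A)''$. We usually omit $\pi$.
- **Random matrices** ([HT]). Norms of polynomials in independent GUE matrices, with coefficients in an exact C\*-algebra, converge almost surely to the norms of the same polynomials in a free semicircular family.
- **Pólya's theorem.** If a real polynomial $P$ is strictly positive on $(0,\infty)$, then $(1+x)^MP$ has nonnegative coefficients for large $M$.

## 3. Systems, baths and weights

An *$n$-system* is a pair $E=(p,k)$, where $p$ is a smooth projection in some $M_r(B_n)$ and $k=k^*\in pM_r(A)p$. A *morphism* $a:(p,k)\to(p',k')$ is a smooth matrix over $A$ with $a=p'ap$. Put
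$$Da=p'\delta(a)p+i(k'a-ak).$$
This satisfies the Leibniz rule and generates an isometric group, again denoted $\alpha_t$. Fact (E1) holds for $D$.

An $n$-system is *free* if $p=1$ and $k$ has entries in $B_n$. It is *split* if $pM_r(A)p$ has an invariant finite-dimensional C\*-subalgebra containing $A_np$. Write $E^l=(p,k+l)$, and let $I=(1,0)$ with $r=1$. Thus $I^k$ is free and split for $k\in\mathcal S_n$.

Write $E\le_{n,\epsilon}E'$ if there is an isometry $v:E\to E'$ over $B_n$ with $\|Dv\|\le\epsilon$. Write $E\approx_{n,\epsilon}E'$ if $v$ can be chosen unitary. Errors add under composition, but do not increase under direct sums. Compressing $E'$ by $p'-vv^*$ gives an $n$-system $R$ with
$$E\oplus R\approx_{n,2\epsilon}E'.\tag{3}$$

A *bath* is a self-adjoint scalar matrix $b$, with partition function $Z_b(\beta)=\operatorname{Tr}e^{-\beta b}$. Until Section 9, baths have rational eigenvalues. Put $E\otimes b=(p\otimes1,k\otimes1+p\otimes b)$. Tensor products of baths are defined likewise, so energies add. Direct sums and tensoring with baths preserve splitness.

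A *weight* is a function $Z_b/Z_{b'}$ on $\mathbb R$. By Pólya's theorem, the weights are exactly the rational functions over $\mathbb Q$, in some $e^{-\beta/N}$, that are finite and strictly positive for all real $\beta$.

For formal sums with weights as coefficients, write $\sum g_iE_i\le_{n,\epsilon}\sum g'_jE'_j$ if there are baths with
$$Z_bg_i=Z_{b_i},\qquad Z_bg'_j=Z_{b'_j},\qquad\bigoplus E_i\otimes b_i\le_{n,\epsilon}\bigoplus E'_j\otimes b'_j.$$
Define $\approx_{n,\epsilon}$ similarly. These relations can be added, and multiplied by weights, without increasing $\epsilon$. If $g<g'$ everywhere, then $g'-g$ is a weight, so $gE\le_{n,0}g'E$.

**Lemma 1.** *If $\epsilon>0$ is rational and $|\log(g'/g)|\le\epsilon|\beta|$, then $gE\approx_{n,2\epsilon}g'E$.*

*Proof.* The function $\tau=(e^{2\epsilon\beta}-g'/g)/(e^{2\epsilon\beta}-e^{-2\epsilon\beta})$ takes values in $(0,1)$, including at its removable singularity $\beta=0$. So $\tau$ and $1-\tau$ are weights. Now use $g'=\tau ge^{-2\epsilon\beta}+(1-\tau)ge^{2\epsilon\beta}$, and shift the two summands by $\mp2\epsilon$. ∎

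When $n$ and $\epsilon$ are fixed, an unadorned $\le$ or $\approx$ between systems means the relation at level $n$, with error at most an absolute constant times $\epsilon$. We take $\epsilon$ small and rational.

Sections 4–7 prove the following proposition under a hypothesis that is removed in Section 8.

**(III)** *Every factorial KMS state at $\beta\ne0$ is of type* III$_1$.

**Proposition 2.** *Assume* (III). *Given $n$, $\epsilon,\eta>0$ and $\beta_0\in[-\infty,\infty]$, there are a weighted sum $G$ of split systems and a weight $g$ such that*
$$I\le G\le gI,$$
*and $g<1+\eta$ at the real points of a neighbourhood of $\beta_0$.*

## 4. Locality and absorption

**Lemma 3.** *Given $n$ and $\ell,\kappa>0$, there is $m>n$ such that every contraction $a$ over $B_m$ between free $m$-systems satisfies*
$$\|[x,\alpha_t(a)]\|\le\kappa\|x\|\qquad(x\in A_{n+1},\ |t|\le\ell).$$

*Proof.* It suffices to treat a basis of $A_{n+1}$. The curve $\alpha_t(x)$ is $C^1$ in the graph norm. By the core property, for large $m$ there is a $C^1$ curve $x_t\in A_m$ with $x_0=x$ and $\|\dot x_t-\delta x_t\|$ uniformly small on $[-\ell,\ell]$. In every free $m$-system, $Dx_t=\delta x_t$. So the evolution of $x$ in every such system is close to the same curve $x_t$, which commutes with $a$. Apply $\alpha_{-t}$ to the commutator. ∎

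Between free $n$-systems, $D-\operatorname{ad}ih_n$ commutes with $\mathbb E_n$. Hence, if $\|[x,y]\|\le\kappa\|x\|$ for all $x\in A_{n+1}$, then
$$\|\mathbb E_ny-y\|\le\kappa,\qquad\|D\mathbb E_ny\|\le\|Dy\|+4\kappa\|h_n\|.\tag{4}$$

**Fourier columns.** Given $n,\epsilon$, choose $T\in\pi\mathbb N$ and a real $\phi\in C_c^\infty(-T,T)$ with $\|\phi\|_2=1$ and $\|\phi'\|_2\le\epsilon/4$. For a contraction $a:E\to E'$, define
$$a_\lambda=(2T)^{-1/2}\int\phi(t)e^{-i\lambda t}\alpha_t(a)\,dt,\qquad\lambda\in\tfrac\pi T\mathbb Z.$$
Writing $|y|^2=y^*y$, Parseval's identity gives
$$\sum|a_\lambda|^2=\int\phi^2\alpha_t(a^*a)\,dt,\quad\sum\lambda^2|a_\lambda|^2\le(1+\|Da\|)^2,\quad\sum|Da_\lambda-i\lambda a_\lambda|^2\le\|\phi'\|_2^2.\tag{5}$$
For finite $\Lambda$, regard $a_\Lambda=(a_\lambda)_{\lambda\in\Lambda}$ as a morphism $E\to E'\otimes\operatorname{diag}(-\lambda)$. By Lemma 3 and (4), there is $m=m(n,\epsilon)>n$ such that
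$$\|\mathbb E_na_\Lambda-a_\Lambda\|\le\epsilon,\qquad\|D\mathbb E_na_\Lambda\|\le\epsilon,\qquad\Big\|D\,\mathbb E_n\!\int\phi^2\alpha_t(a)\,dt\Big\|\le\epsilon\tag{6}$$
whenever $E,E'$ are free $m$-systems and $a$ is over $B_m$.

Apply this to a scalar isometry, with $\Lambda$ large, and take the polar part. For any two free $m$-systems we obtain
$$E\le E'\otimes c\quad\text{for some bath }c.\tag{7}$$
Put $k_0=h_m-h_{m+1}\in\mathcal S_m$ and $G_0=I^{k_0}$. Fix a bath $c_0$ with $I\le G_0\otimes c_0$ and $G_0\le I\otimes c_0$.

The next lemma absorbs the defect of an almost invariant contraction, using an embedding that need not commute with $A_n$. Fix $f(x)=\max(4x-3,0)$.

**Lemma 4.** *There is a bath $c$, depending only on $n,\epsilon$, with the following property. Let $E,E',E''$ be free $m$-systems, where $E'=0$ is allowed. Let $a:E\to E'$ be a contraction over $B_n$ with $\|Da\|\le\epsilon$. If $E^{sf(a^*a)}\le_{0,1}E''$ for some real $s$, then*
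$$E\le E'\oplus(E''\otimes c).$$

*Proof.* Let $v$ be the given isometry. Fix a smooth $0\le f_1\le1$, equal to $1$ on $[0,\frac12]$ and $0$ on $[\frac34,1]$. Since $ff_1=0$, the morphism $z=vf_1(a^*a):E\to E''$ has $\|Dz\|$ bounded by an absolute constant. Put $e=z^*z$, so that $a^*a+e\ge\frac12$.

Choose a finite set $\{t_j\}$, depending only on $T$, such that each $\alpha_t(e)$ with $|t|\le T$ is within $\frac1{10}$ of some $\alpha_{t_j}(e)$. Expand the column $z_1=(\alpha_{t_j}(z))_j$ as $\sum e_{pq}z_{pq}$, using matrix units of $A_m\cong M_\nu$, with $z_{pq}$ over $B_m$. By Cauchy–Schwarz, the column $z_2=\nu(z_{pq})_{p,q}$ satisfies $|z_2|^2\ge|z_1|^2$.

Put $z_3=z_2(1+|z_2|^2)^{-1/2}$. Operator monotonicity of $x/(1+x)$ gives $|z_3|^2\ge\frac12\alpha_{t_j}(e)$ for every $j$. Therefore
$$\int\phi^2\alpha_t(|z_3|^2)\,dt\ge\tfrac12e-\tfrac1{20}.$$
Both $\|Dz_3\|$ and the number of copies of $E''$ in its target are bounded in terms of $n,\epsilon$. By (5) and (6), a fixed $\Lambda$ gives $z_4=\mathbb E_n(z_3)_\Lambda:E\to E''\otimes c$ with $\|Dz_4\|\le\epsilon$ and $|z_4|^2\ge\frac12e-\frac1{10}$. Then $|a|^2+|z_4|^2\ge\frac19$. Take the polar part of the column $(a,z_4)$. ∎

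In a covariant representation, $\alpha_t(a)=e^{it(H+k')}ae^{-it(H+k)}$ makes sense for matrices over $\pi(A)''$. A sequence of columns, possibly of varying length, tends to $0$ *strongly* if its norm on each fixed vector tends to $0$.

**Lemma 5.** *Work in a covariant representation on a separable Hilbert space. Let $G_\nu$ be free $m$-systems, and let $a_\nu:I\to G_\nu$ be contractive columns over $\pi(A)''$. Suppose that*
$$1-a_\nu^*a_\nu,\qquad[x,a_\nu]\ \ (x\in A_m),\qquad\alpha_t(a_\nu)-a_\nu\ \ (t\in\mathbb R)$$
*tend to $0$ strongly. Then there are contractions $\bar a_\nu$ over $B_n$ with $\|D\bar a_\nu\|\le\epsilon$ and $\bar a_\nu-a_\nu\to0$ strongly.*

*Proof.* Kaplansky's theorem, applied to $\mathbb E_ma_\nu$, gives smooth contractions $a'_\nu$ over $B_m$ with $a'_\nu-a_\nu\to0$ strongly. Put $\bar a_\nu=\mathbb E_n\int\phi^2\alpha_t(a'_\nu)\,dt$. Use (6) and dominated convergence. ∎

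## 5. Embeddings at level zero

We now produce the embeddings required by Lemma 4. The *spectrum* of a morphism is its Arveson spectrum, normalized so that $\alpha_t(y)=e^{i\lambda t}y$ gives $\{\lambda\}$. Spectrum in $[-\theta,\theta]$ implies $\|Dy\|\le\theta\|y\|$.

Fix a real $\beta$. A *packet of width $\theta$* is a finite family $(y_i,\lambda_i)$, with $\lambda_i\in\mathbb Q$ and the spectrum of $y_i$ within $\theta$ of $\lambda_i$. In this section put
$$S=\sum y_i^*y_i,\qquad T=\sum e^{\beta\lambda_i}y_iy_i^*.$$
Replacing a packet by scaled time translates applies any finite time average to $S$ and $T$. So (E3) is available.

An element $y$ of compact spectrum can be *refined* to a packet of any width. Take $y_i=\chi_i(-iD)y$, with smooth real $\chi_i$ of small support and $\sum\chi_i^2=1$ on the spectrum. Put $\hat y=\alpha_{-i\beta/2}(y)$. For every invariant state $\varphi$, the spectral theorem gives $\varphi(S)=\varphi(y^*y)$, and $\varphi(T)$ is within a factor $e^{|\beta|\theta}$ of $\varphi(\hat y\hat y^*)$.

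**Lemma 6.** *If $H+k\ge C+3$ in every positive energy representation, then $I^k\le_{0,1}I\otimes b$ for a bath $b\ge C$.*

*Proof.* Let $\varphi$ be an $\alpha^k$-invariant state, with GNS vector $\Omega$ and GNS Hamiltonian $H_\varphi$. Then $H=H_\varphi-k+C+2$ implements $\alpha$, and $(H+k)\Omega=(C+2)\Omega$. So $H$ is not positive. For $y:I^k\to I$ we have $\alpha_t(y)\Omega=e^{it(H-C-2)}y\Omega$. Hence $\varphi(y^*y)>0$ for some $y$ with compact spectrum in $(-\infty,-C-1)$.

By compactness, finitely many such $y$ satisfy $\varphi(\sum y^*y)>1$ for all invariant $\varphi$. Refining and averaging gives packets of arbitrarily small width $\theta$, with $\lambda_i\le-C$ and $1\le S\le K$, where $K$ is independent of $\theta$. The column $(y_i):I^k\to I\otimes\operatorname{diag}(-\lambda_i)$ has spectrum in $[-\theta,\theta]$. Take its polar part. ∎

For $\beta\ne0$, let $K_\beta$ be the set of $\beta$-KMS states of $\alpha$. For $\omega\in K_\beta$ and a free system $E=(1,k)$, put $\omega^E=(\operatorname{Tr}\otimes\omega)^k$.

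**Lemma 7.** *If $E$ is free and $\omega^E(1)<\eta$ for all $\omega\in K_\beta$, then $E\le_{0,1}gI$ for a weight with $g(\beta)\le33\eta$.*

*Proof.* Let $L$ be the matrix algebra over $A$ belonging to $E\oplus I$. Let $p,q$ be the invariant projections onto the two summands.

*Step 1: a transitive relation.* Let $\Gamma$ consist of the pairs $(x,x')$ of positive elements such that, for every $\theta>0$, some packet of width $\theta$ satisfies
$$|\varphi(S-x)|<\theta,\qquad|\varphi(T-x')|<\theta$$
for all invariant states $\varphi$. This is a convex cone. It contains $(y^*y,\hat y\hat y^*)$ whenever $y$ has compact spectrum.

Convolving $x\ge0$ with a suitable probability density gives $X\ge0$, with spectrum in an arbitrarily small neighbourhood of $0$ and with the same values on invariant states. Approximating $X^{1/2}$ by a fixed polynomial in $X$ shows that $(x,x)\in\Gamma$.

Suppose that $(x,x'),(x',x'')\in\Gamma$ and $x'$ is invertible. Take narrow packets $y,z$ for these pairs, and such a convolution $X$ of $x'$. After a common averaging, $T_y$ and $S_z$ are norm close to $X$, while $\|S_y\|$ and $\|T_z\|$ stay bounded. Let $w$ be a fixed real polynomial in $X$ approximating $X^{-1/2}$. The packet $(z_jwy_i)$, with labels added, is narrow and has $S$ close to $S_y$ and $T$ close to $T_z$. Thus $(x,x'')\in\Gamma$.

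*Step 2: packets from $E$ to $I$.* Approximate the coordinate maps $E\to I$ by elements of compact spectrum, then rescale, refine and average. This gives $K\ge1$ and packets $u$ in $qLp$, of arbitrarily small width, with $p\le S_u\le K$ and $T_u\le K$. Put $\kappa=\eta/K$ and $x'=\eta q+\kappa p$.

Finite sums of elements $y^*y-\hat y\hat y^*$ form a real vector space, since replacing $y$ by $\hat y^*$ changes the sign. The states annihilating this space are exactly the $\beta$-KMS states of $L$. On those states $x'-p$ is strictly positive. By (E2), there is $(S_0,T_0)\in\Gamma$ such that $x=x'+S_0-T_0$ is invertible and $x\ge p$.

The segment $x_t$ from $x$ to $x'$ is uniformly invertible. For small $s$,
$$(x_t,x_{t+s})=(x_t-sS_0,\,x_t-sS_0)+s(S_0,T_0)\in\Gamma.$$
So $(x,x')\in\Gamma$. Averaging gives narrow packets $y$ with $pS_yp\ge p/2$, $T_y\le x'+\kappa$, and $\|S_y\|$ bounded independently of the width.

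Form the packet $\{\sqrt2\,qy_ip\}\cup\{\sqrt2\,u_jy_ip\}$ and rename it $(y_i,\lambda_i)$. It lies in $qLp$, has arbitrarily small width $\theta$, and satisfies
$$p\le S\le K',\qquad T\le8\eta,$$
with $K'$ independent of $\theta$.

*Step 3: an isometry.* Choose $N,\Lambda$ with all $\lambda_i\in N^{-1}\mathbb Z\cap[-\Lambda,\Lambda]$. Let $b,b'$ have eigenvalues $s\in N^{-1}\mathbb Z$, with respective multiplicities
$$m_s=\lfloor Me^{\beta s}\rfloor\quad(0\le s\le\ell),\qquad m'_s=\lceil32\eta Me^{\beta s}\rceil\quad(-\Lambda\le s\le\ell+\Lambda).$$
Taking $\ell$ and then $M$ large gives $Z_{b'}(\beta)\le33\eta Z_b(\beta)$. Enumerate as $x_l:E\otimes b\to I\otimes b'$ the morphisms
$$(m'_{s-\lambda_i})^{-1/2}\,y_i\otimes|s-\lambda_i,j'\rangle\langle s,j|,\qquad j\le m_s,\quad j'\le m'_{s-\lambda_i}.$$
They have spectrum in $[-\theta,\theta]$, and
$$\sum x_l^*x_l=S\otimes1,\qquad\sum x_lx_l^*\le\|T\|/(32\eta)\le\tfrac14.$$

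Let $v_l$ be the creation operators on full Fock space. The operator $\sum x_l\otimes v_l$ has absolute value $S^{1/2}$, and $\|\sum x_l\otimes v_l^*\|\le\frac12$. So $\sum x_l\otimes(v_l+v_l^*)$ is bounded below by $\frac12$.

By [HT], there are matrices $X_l$ such that $z=\sum x_l\otimes X_l$ is bounded below by $\frac13$ and has norm at most $\sqrt{K'}+1$. Give the new matrix factor the zero Hamiltonian. Then $\|Dz\|\le\theta\|z\|$. For small $\theta$, the polar part of $z$ proves the lemma with $g=Z_{b'}/Z_b$. ∎

## 6. Proposition 2 for finite $\beta_0$

### The case $\beta_0=0$

Choose $\ell\gg T\gg1$ in $2\pi\mathbb N$ and a real $\chi\in C_c^\infty(0,\ell+T)$ with $\sum_j\chi(t+j\ell)^2=1$ and $\|\chi'\|_\infty\le\epsilon$. Take $m'$ large, and let $E,E'$ be the systems $I$ and $G_1=I^{h_{m'}-h_{m'+1}}$, in either order. The orbit $u_t=\alpha_t(1)$ of $1:E\to E'$ is a $C^2$ curve of unitaries.

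The formula $(V\xi)(t)=\chi(t)u_t\xi(t)$ defines an isometry of Hilbert modules
$$L^2(\mathbb R/\ell\mathbb Z)\otimes A\longrightarrow L^2(0,\ell+T)\otimes A.$$
Give both $L^2$ spaces the Hamiltonian $i\,d/dt$ with periodic boundary conditions. Compress $V$ to energies $|s|\le N$ in the source and $|s'|\le N+\Lambda$ in the target. This gives a morphism $V_0:E\otimes b\to E'\otimes b'$.

The derivative $DV_0$ is the compression of multiplication by $-\chi'u$, so it has norm at most $2\epsilon$. The matrix entries of $V$ are $O((1+|s-s'|)^{-2})$. By Schur's test, $V_0$ is almost isometric for large $\Lambda$, uniformly in $N$.

Lemma 3, (4) and (E1) now give $E\otimes b\le E'\otimes b'$. As $N\to\infty$, we have $\dim b'/\dim b\to1+T/\ell$. Thus $I\le g_1G_1\le g_1g_2I$, with $g_1(0)$ and $g_2(0)$ arbitrarily close to $1$. ∎

### The case $\beta=\beta_0\ne0$

**Lemma 8.** *Let $\omega\in K_\beta$, $M=\pi_\omega(A)''$ and $\eta>0$. There are central projections $z_1,\dots,z_N$ of $M$ with sum $1$, and $k_j\in\mathcal S_m$, such that*
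$$\sum_j\|\omega^{k_j}-\omega(z_j\,\cdot)\|<\eta.$$

*Proof.* First let $\omega$ be factorial. Write $\omega^{-h_m}=\operatorname{Tr}\otimes\psi$ on $A_m\otimes B_m$. By (III), $M_0=\pi_\omega(B_m)''$ is the injective III$_1$ factor.

Put $Q_l=A_l\cap B_m$. Choose a product state $\chi$ of type III$_1$ for the filtration $(Q_l)$ of $B_m$, and an isomorphism $\Theta:\pi_\chi(B_m)''\to M_0$. Unital copies of a matrix algebra in a factor are conjugate, so we may assume that $\Theta$ fixes $Q_{m+1}$.

By [CS] and Kaplansky's theorem, $\psi\circ\Theta$ is approximated by $\psi(1)\,\chi\circ\operatorname{Ad}u$, with $u$ a unitary in some $Q_l$, $l>m$. Hence $\psi$ is close to a product functional for $\Theta(Q_l)$ and its relative commutant. Write $\Theta(Q_l)=wQ_lw^*$ with $w$ a unitary of $\pi_\omega(B_{m+1})''$. Approximating strongly, we may take $w$ to be a smooth unitary of $B_{m+1}$.

Put $F=wA_lw^*$. The functional $\psi^{h_m-h_F}$ is a product functional for $F\cap B_m$ and $A\cap F'$. Its perturbations by self-adjoint elements of these two algebras are dense among such product functionals. By (2), there are $k\in\mathcal S_m$ with $\psi^k$ arbitrarily close to $\psi$. Then $\omega^k=(\operatorname{Tr}\otimes\psi^k)^{h_m}$ is arbitrarily close to $\omega$.

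For general $\omega$, use its central decomposition into factorial KMS states $\omega_s$. A countable dense subset of $\mathcal S_m$ gives a countable Borel partition, and elements $k_j$, with $\|\omega_s^{k_j}-\omega_s\|$ small on the $j$th piece. Merge all but finitely many pieces into one of small measure, and assign $k_0$ to it. We get a finite central partition for which $\sum_j\|(\omega^{k_j}-\omega)(z_j\,\cdot)\|$ is small.

Let $F_j\supset A_m$ be an invariant matrix algebra for $k_j$. Approximate $1-z_j$ strongly by positive contractions $y\in A\cap F_j'$. Then $k_j+sy\in\mathcal S_m$, and
$$\omega^{k_j+sy}\longrightarrow\omega^{k_j}(z_j\,\cdot)+e^{-\beta s}\omega^{k_j}((1-z_j)\,\cdot).$$
Take $\beta s$ large. ∎

Fix $\omega$, with GNS vector $\Omega$ and Hamiltonian $H$. Apply Lemma 8 with errors tending to $0$, and put $G=\bigoplus I^{k_j}$ and $a=(z_j)_j:I\to G$. Then $\omega^G(1)\to1$.

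The column $a$ is an isometry commuting with $A$. Moreover $\alpha_t(a)=a[D\omega':D\omega]_{-t/\beta}$, where $\omega'=\sum\omega^{k_j}(z_j\,\cdot)\to\omega$. So Lemma 5 applies and gives contractions $\bar a$ with $\omega(\bar a^*\bar a)\to1$.

Put $k=\operatorname{diag}(k_j)$. Since $e^{it(H+k)}\bar a\Omega-\bar a\Omega\to0$ for each $t$, the spectral measure of $H+k$ in $\bar a\Omega$ concentrates at $0$. The KMS condition on $I\oplus G$ gives
$$\omega^G(\bar a\bar a^*)=\|e^{-\beta(H+k)/2}\bar a\Omega\|^2,$$
whose lower limit is therefore at least $1$. Thus $\omega^G(1-\bar a\bar a^*)\to0$.

Now consider all contractions $a:I^{\oplus r}\to G$ over $B_n$ with $\|Da\|\le\epsilon$, where $G$ is a finite sum of systems $I^k$, $k\in\mathcal S_m$. Under direct sums, the functions
$$\omega\longmapsto r^{-1}\big[\omega^{I^{\oplus r}}(1-a^*a)+\omega^G(1-aa^*)\big]$$
are closed under rational convex combinations. By the preceding argument and (E2), for any $\kappa>0$ one of them is less than $\kappa$ on all of $K_\beta$.

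For this $a$, for $E=I^{\oplus r}$ and for $\beta s$ large,
$$\omega^{E^{sf(a^*a)}}(1)\le\omega^E(e^{-\beta sf(a^*a)})\le e^{-\beta s/2}\omega^E(1)+8\,\omega^E(1-a^*a)<9\kappa r.$$
The same holds for $a^*$ and $E=G$. Apply Lemma 7, and then Lemma 4 after tensoring with the resulting bath. We obtain
$$rI\le G+g_1Z_cI,\qquad G\le rI+g_2Z_cI,\qquad g_i(\beta)\le300\kappa r.$$
So $G'=r^{-1}(G+g_1Z_cZ_{c_0}G_0)$ satisfies
$$I\le G'\le\big(1+r^{-1}Z_c(g_2+g_1Z_{c_0}^2)\big)I.$$
The baths $c,c_0$ were fixed before $\kappa$. Taking $\kappa$ small finishes this case. ∎

## 7. Proposition 2 for $\beta_0=\pm\infty$

Reversing time if necessary, assume $\beta_0=+\infty$. Let $\mathcal S_l^+$ be the set of positive elements of $\mathcal S_l$. In a positive energy representation, put $R=(1+H)^{-1}$ and $R_k=(1+H+k)^{-1}$. For $k\ge0$ we have $0\le R_k\le R$.

The algebra $\mathcal C=C^*(\pi(A),R)$ is separable and nuclear. Indeed, its ideal generated by $R$ is a quotient of $A\rtimes\mathbb R$, and the quotient by that ideal is a quotient of $A$. The ideal contains every $R_k$. A representation of $\mathcal C$ that is nondegenerate on this ideal is again a positive energy representation.

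**Lemma 9.** *In a positive energy representation in which $A$ acts irreducibly, there are $k_\nu\in\mathcal S_l^+$ with $R_{k_\nu}\to R$ weakly.*

*Proof.* Fix finitely many vectors $\xi_j\in D(H)$. We first find a smooth matrix algebra $F\supset A_{l+1}$ and graph-norm approximations $\xi'_j$ whose vector functionals restrict to multiples of one pure state $\psi$ of $A\cap F'$.

Factor the Hilbert space as $\mathbb C^d\otimes\mathcal K$, according to $A=A_{l+1}\otimes B_{l+1}$. Then $H-h_{l+1}=1\otimes H'$, and $\xi_j\in\mathbb C^d\otimes V$ for a finite-dimensional $V\subset D(H')$. Factoring off a further matrix algebra $A_{l'}\cap B_{l+1}$ in the same way gives a subspace $W=\mathbb C^{d'}\otimes\Omega'\subset D(H')$ with $d'\ge\dim V$. Choose a self-adjoint $y_0$, supported on $V+W$, with $e^{iy_0}W\supset V$.

The orbit of $y_0$ under $\operatorname{Ad}e^{itH'}$ is norm $C^1$. Kaplansky's theorem followed by convolution gives smooth self-adjoint $y\in B_{l+1}$ such that $y\to y_0$ and $[H',y]\to[H',y_0]$, boundedly and strongly. Hence $e^{iy}\to e^{iy_0}$ on $W$ in the graph norm. Take $F=e^{iy}A_{l'}e^{-iy}$ and $\xi'_j=e^{iy}e^{-iy_0}\xi_j$.

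Put $k_1=h_l-h_F$ and $k_2=k_1-(\mathrm{id}_F\otimes\psi)(k_1)+\theta$, where $\theta>0$. Let $Y$ be the cone of positive $y\in A\cap F'$ with $\psi(y)=0$. A state vanishing on $Y$ restricts to the pure state $\psi$. It is therefore a product state, and takes the value $\theta$ on $k_2$. By (E2), $k=k_2+y\ge0$ for some $y\in Y$.

By (2), $k\in\mathcal S_l^+$. Also $\langle k\xi'_j,\xi'_j\rangle=\theta\|\xi'_j\|^2$. Given vectors $\zeta_j$, apply this with $\xi_j=R\zeta_j$, and use
$$\langle R\zeta_j,\zeta_j\rangle\ge\langle R_k\zeta_j,\zeta_j\rangle\ge2\operatorname{Re}\langle\zeta_j,\xi'_j\rangle-\langle(1+H+k)\xi'_j,\xi'_j\rangle.$$
The right side can be made arbitrarily close to the left side. ∎

**Lemma 10.** *Let $l\ge m$ and $C>0$. There are a finite sum $G$ of systems $I^k$, $k\in\mathcal S_l^+$, and a contraction $a:I\to G$ over $B_n$, with $\|Da\|\le\epsilon$, such that*
$$\langle(1-a^*a)\xi,\xi\rangle\le\tfrac1{16}$$
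*for every positive energy representation and every unit vector $\xi$ in the range of $1_{[0,C]}(H)$.*

*Proof.* The states of $A$ given by these vectors form a compact convex set. To see this, form $\mathcal C$ in the universal positive energy representation, and restrict to $A$ those states whose distribution of $R$ is supported in $[(1+C)^{-1},1]$. The possible operators $a^*a$ form a convex set. By (E2), it suffices to treat one such state $\varphi$.

Represent $M=\pi_\varphi(A)''$ standardly on $\mathcal K$, with a cyclic and separating unit vector $\Omega$. Choose $H\ge0$ affiliated with $M$ and implementing $\alpha$. Form $\mathcal C\subset M$ and $\mathcal D=C^*(\mathcal C,M')$.

Let $\mathcal X$ be the closed convex hull, in the product of the state space of $\mathcal D$ with $\mathbb R$, of the pairs
$$\big(\omega_\zeta,\ \omega_\zeta(R-R_k)\big),\qquad\zeta\in\mathcal K,\quad\|\zeta\|=1,\quad k\in\mathcal S_l^+.$$
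It contains $(\rho,\rho(R-R_k))$ for every state $\rho$ of $\mathcal D$. We claim that it contains every $(\rho,0)$.

Let $\sigma$ be an irreducible representation of $\mathcal D$. Its restriction to $\mathcal C$ is factorial, so by separability it has the same kernel as an irreducible representation $\pi_1$. Factoriality and nuclearity give $\sigma(\mathcal D)\cong\sigma(\mathcal C)\otimes_{\min}\sigma(M')$. Thus $\pi_1\otimes\sigma|_{M'}$ is a representation of $\mathcal D$ with the same kernel as $\sigma$.

If $\pi_1(R)=0$, then $\pi_1(R-R_k)=0$. Otherwise $\pi_1$ is a positive energy representation. It is irreducible on $A$, because its Hamiltonian differs by a scalar from one affiliated with $\pi_1(A)''$. So Lemma 9 applies. In both cases, $(\rho,0)\in\mathcal X$ for every vector state of $\pi_1\otimes\sigma|_{M'}$. These representations form a faithful family, and the claim follows.

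Apply the claim to $\omega_\Omega$. We obtain a sequence of unit vectors $\zeta\in\mathcal K^N$ and matrices $k=\operatorname{diag}(k_1,\dots,k_N)$, with $k_j\in\mathcal S_l^+$ and $N$ varying, such that $(R-R_k)\zeta\to0$ and $\omega_\zeta\to\omega_\Omega$ on any prescribed separable subalgebra of $\mathcal D$. Choose that subalgebra to contain $\mathcal C$ and a strongly dense subalgebra of $M'$.

By Mazur's theorem, we may also require norm convergence on $M'$. The Araki–Powers–Størmer inequality for $M'$ then gives partial isometries $a\in M_{N,1}(M)$ with $\|a\Omega-\zeta\|\to0$.

Since $M'\Omega$ is dense, $a^*xa\to x$ weakly for all $x\in\mathcal C$. Hence $1-a^*a$ and $xa-ax$ tend to $0$ strongly. Likewise $(R-R_k)a\to0$, so $R_ka-aR\to0$ strongly. Polynomial approximation gives $F(H+k)a-aF(H)\to0$ for $F\in C_0(\mathbb R)$. Testing on vectors $F(H)\xi$ extends this to $F(s)=e^{its}$. Thus $\alpha_t(a)-a\to0$ strongly, and Lemma 5 finishes the proof. ∎

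We now fix the constants. Let $c$ be the bath of Lemma 4. Choose $C>0$ so large that every bath $b\ge C/16-3$ satisfies $b\otimes c\ge0$ and $b\otimes c\otimes c_0\otimes c_0\ge0$.

Suppose that $0\le k\in B_m$, that $E'$ is a free $m$-system, and that $a:I^k\to E'$ is a contraction over $B_n$ with $\|Da\|\le\epsilon$. Put $d=1-a^*a$ and $P=1_{[0,C]}(H+k)$. If $\|PdP\|\le\frac1{16}$ in every positive energy representation, then
$$I^k\le E'\oplus(I\otimes b\otimes c)\quad\text{for some }b\ge C/16-3.\tag{8}$$
Indeed, $d\le2PdP+2(1-P)\le\frac18+\frac2C(H+k)$ and $f(a^*a)\ge1-4d$. So $H+k+\frac C8f(a^*a)\ge\frac C{16}$, and Lemmas 6 and 4 apply.

**Lemma 11.** *There is $l\ge m$ such that every $0\le k\in B_l$ satisfies $I^k\le I\otimes b$ for a bath $b\ge-\epsilon$.*

*Proof.* Choose $0<\theta<1$ with $\theta(C+3)/\epsilon\le2^{-8}$, and put $\epsilon'=\epsilon\theta/2$. Use the Fourier construction with $\epsilon'$ in place of $\epsilon$, and take $l\ge\max(m,m(n,\epsilon'))$. Let $u_\lambda$ be the Fourier components of $1:I^k\to I$. Since $D1=-ik$, Parseval's identity gives
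$$\sum|u_\lambda|^2=1,\qquad\sum\lambda|u_\lambda|^2=-\int\phi^2\alpha^k_t(k)\,dt\le0.$$

In a positive energy representation,
$$(H-\lambda)u_\lambda=u_\lambda(H+k)-i(Du_\lambda-i\lambda u_\lambda).$$
For $\lambda<0$ we have $H-\lambda\ge|\lambda|$. So (5) gives, for $\zeta\in D(H)$,
$$\Big(\sum_{\lambda<0}\lambda^2\|u_\lambda\zeta\|^2\Big)^{1/2}\le\|(H+k)\zeta\|+\|\zeta\|.$$
By Cauchy–Schwarz,
$$\epsilon\|\zeta\|^2\le\sum_{\lambda\le\epsilon}(\epsilon-\lambda)\|u_\lambda\zeta\|^2\le\Big(\sum_{\lambda\le\epsilon}\|u_\lambda\zeta\|^2\Big)^{1/2}\big(\|(H+k)\zeta\|+2\|\zeta\|\big).\tag{9}$$

Let $y=\mathbb E_nu_\Lambda$, where $\Lambda$ consists of the frequencies in $[-N,\epsilon]$. For large $N$, the square root on the right of (9) is at most $\|y\zeta\|+\frac\theta2\|\zeta\|$.

Put $a=y(\theta^2+|y|^2)^{-1/2}$ and $d=1-a^*a=\theta^2(\theta^2+|y|^2)^{-1}$. Then $\|Da\|\le\epsilon$, $\|Dd\|\le1$ and $\|yd\|\le\theta/2$. For a unit vector $\xi=P\xi$, we have $\|(H+k)d\xi\|\le C+1$. So (9) with $\zeta=d\xi$ gives $\epsilon\|d\xi\|^2\le\theta(C+3)$.

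Thus $\|dP\|\le\frac1{16}$. The target of $a$ is $I\otimes\operatorname{diag}(-\lambda)_{\lambda\in\Lambda}$, whose bath is at least $-\epsilon$. Apply (8). ∎

Take $G$ from Lemma 10, with this $l$. By (8) and $I\le G_0\otimes c_0$,
$$I\le G':=G\oplus(G_0\otimes c_0\otimes b\otimes c).$$
Lemma 11 and the choice of $C$ give $G'\le I\otimes b'$ with $b'\ge-\epsilon$. Shifting by $2\epsilon$, we get $G'\le gI$ with $g=e^{-2\epsilon\beta}Z_{b'}$. This weight tends to $0$ as $\beta\to+\infty$. The proof of Proposition 2 is complete. ∎

## 8. Splitting with a finite bath

Call a bath $b$ *$(n,\epsilon)$-good* if $I\otimes b\approx_{n,\epsilon}G$ for a split system $G$. Equivalently, some inner perturbation of $I\otimes b$, of norm at most $\epsilon$, has an invariant finite-dimensional subalgebra containing $A_n$. If $w$ implements the equivalence, the perturbation is $-iw^*Dw$.

**Theorem 12.** *For every $n$ and $\epsilon>0$ there is an $(n,\epsilon)$-good bath. Hypothesis* (III) *is not required.*

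*Proof.* Assume (III) in Steps 1–3.

*Step 1: gluing temperatures.* Proposition 2 and compactness give relations $I\le G_j\le g_jI$, $1\le j\le J$, with $\min_jg_j<1+\eta$ on $\mathbb R$. The weights $\tau_j=g_j^{-N}/\sum_ig_i^{-N}$ have sum $1$. Hölder's inequality gives $\sum\tau_jg_j\le J^{1/N}\min_jg_j$. So $I\le\sum\tau_jG_j\le(1+2\eta)I$ for large $N$.

After rescaling, we have shown the following. For all $l$, $\epsilon'>0$ and rational $0<\eta<1$, there is a weighted sum $G$ of split $l$-systems with
$$(1-\eta)I\le_{l,\epsilon'}G\le_{l,\epsilon'}I.\tag{10}$$

*Step 2: stable uniqueness.* Choose $J\ge\max(1,\|k_0\|/\epsilon)$ and put $\Theta=\bigoplus_{j=1}^JI^{jk_0/J}$. A cyclic permutation gives $I\oplus\Theta\approx G_0\oplus\Theta$. By (7) and (3), there is a bath $c_1$ with
$$I\oplus(I\otimes c_1)\approx G_0\oplus(I\otimes c_1).\tag{11}$$
Enlarge $c_1$ so that it has the eigenvalue $0$. By the core property, we may take the unitary $w$ in (11) to have entries in $A_l\cap B_n$, for some $l\ge m+2$.

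Let $R=(p,k)$ be an $l$-system with $k$ over $B_l$. The entries of $w$ commute with those of $p$ and $k$, and $p\delta(p)p=0$. Hence $D(wp)=(Dw)p$, and
$$R+Z_{c_1}R\approx R'+Z_{c_1}R,\qquad R'=(p,k+k_0p).\tag{12}$$
The $n$-system $R'$ is split, since $A_{m+1}p$ is invariant.

*Step 3: absorbing the remainder.* Put $d=\dim c_1$ and $u=d/Z_{c_1}$. The weight $u$ is bounded and $u(0)=1$. So we can choose an integer $N>d$ with
$$\Big|\log\frac{N+u}{N+1}\Big|\le\epsilon|\beta|\qquad(\beta\in\mathbb R).$$

Apply (10) with $\eta=1/(4N)$ and $\epsilon'=\epsilon/N$. By (3), $I\approx_{l,2\epsilon'}G+R$. Here $R$ is a weight times a compression of some $I\otimes b$ by a projection over $B_l$. In particular, (12) applies to $R$.

We have $(1-\eta)I+R\le_{l,3\epsilon'}I$. By induction,
$$(1-\eta)I+jR\le_{l,3j\epsilon'}(1+(j-1)\eta)I.$$
Taking $j=4N$ gives $4NR\le2I\le4G$. Therefore $G\approx NR+R_1$ for some $R_1$.

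Multiplying (12) by $u$ gives $(u+d)R\approx uR'+dR$. Together with Lemma 1, this yields
$$I\approx R_1+(N+1)R\approx R_1+(N+u)R\approx R_1+NR+uR'\approx G+uR'.$$
The last expression is a weighted sum of split systems. Clearing denominators gives a good bath, with error an absolute multiple of $\epsilon$.

*Step 4: removing* (III). Tensor $\alpha$ with the product flow of $\operatorname{diag}(0,1,\sqrt2)$ on $U=M_{3^\infty}$. The resulting flow has a local core. Its factorial KMS states generate factors $M\bar\otimes R_\infty$, where $R_\infty$ is the Araki–Woods III$_1$ factor. So it satisfies (III).

By (E4), we may move the finite-dimensional algebra given by Step 3 into a matrix algebra over $A\otimes U_l$, where $U_l$ is a finite tensor factor of $U$. This increases the perturbation arbitrarily little. Apply to the perturbation the conditional expectation onto matrices over $A\otimes U_l$. Finally, include $U_l$ in the bath and approximate its energies by rationals. ∎

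## 9. Proof of Theorem A

From now on baths may have real eigenvalues. "Good" means $(n,K\epsilon)$-good for an absolute constant $K$. Goodness is preserved, without loss, by direct sums, energy shifts and tensoring with any bath. Moving each eigenvalue by at most $\epsilon$ adds at most $\epsilon$ to the error.

**Lemma 13.** *For $0<\theta\le\epsilon$, there is a good bath $Q$ with $Z_Q=2^L(1+e^{-\beta\theta})^M$ for some $L,M$.*

*Proof.* Let $b$ be good, with least eigenvalue $0$. Then $b\otimes c_1$ contains $c_1$. By (11), the bath $0\oplus(b\otimes c_1)$ is good. Its dimension is coprime to $\dim b$. Taking direct sums, we may therefore assume that $\dim b$ is a power of $2$.

Round the eigenvalues of $b$ to multiples of $\theta$. Then $Z_b=P(x)$, where $x=e^{-\beta\theta}$ and $P$ is a polynomial of some degree $N$ with $P(0)>0$. Put $y=x/(1+x)$. The function $p(y)=P(x)/(1+x)^N$ is an integer polynomial in $y$, strictly positive on $[0,1]$, and $p(\frac12)$ is an integer power of $2$.

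Approximate $1/p$ in $C^1[0,1]$ by a strictly positive polynomial $q$ with dyadic coefficients and the same value at $\frac12$. Then $pq=1-(1-2y)s$, where $s$ has dyadic coefficients and $|s|<1$ on $[0,1]$. Put $\tau=(1-y)(1+ys)$. We have
$$1-\tau=y(1-(1-y)s),\qquad pq=\tau x+(1-\tau)x^{-1}.$$

By Pólya's theorem, for large $L,M$ each of $Z_Q\tau$, $Z_Q(1-\tau)$ and $Z_Qq/(1+x)^N$ is the partition function of a bath. Thus moving each eigenvalue of $Q$ by $\pm\theta$ produces a tensor multiple of $b$. ∎

Choose a cluster point of $(|\lambda_j|)$ in $(0,\epsilon]$ and call it $\theta$. The number $0$ is also a cluster point. So some finite set of spins of $\gamma$, all with indices greater than $n$, has Hamiltonian within $\epsilon$ of a shift of $Q$.

Adjoin the first $n$ spins to the finite-dimensional algebra supplied by Lemma 13. We obtain $F\supset A_n\otimes M_2^{\otimes n}$ with
$$\sup_{0\le t\le1}\operatorname{dist}\big((\alpha_t\otimes\gamma_t)(F),F)=O(\epsilon).$$
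By (E4), we may assume that $F\subset A_{n'}\otimes M_2^{\otimes n'}$ for some $n'>n$. Repeating with $\epsilon\to0$ gives an increasing sequence satisfying (1). Kishimoto's theorem completes the proof. ∎

## 10. Proof of Theorem B and Corollary D

Let $h$ act on $\mathfrak h$, which we may assume infinite-dimensional. A self-adjoint trace-class perturbation $v$ of $h$ induces the inner perturbation by $d\Gamma(v)$, and $\|d\Gamma(v)\|\le\|v\|_1$. A particle–hole transformation replaces $h$ by $|h|$.

Using Weyl sequences, we may thus assume that $h\ge0$ and that a dense subset of its essential spectrum $\Sigma$ consists of eigenvalues of infinite multiplicity. We include $0$ in this subset if $0\in\Sigma$.

If $\Sigma$ is countable, then $h$ is diagonal and its flow is AF. Otherwise there are two cases.

- **Gapless case:** $0$ is a non-isolated point of $\Sigma$.
- **Gapped case:** $\Sigma\cap(0,\mu]=\emptyset$ for some $\mu>0$. Write $\mathfrak h=\mathfrak h_-\oplus\mathfrak h_+$ for the spectral subspaces of $[0,\mu)$ and $[\mu,\infty)$. Then $h$ is diagonal on $\mathfrak h_-$.

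Choose increasing finite-dimensional subspaces $\mathfrak h_n$ with dense union, consisting of vectors of bounded spectral support, such that $h\mathfrak h_n\subset\mathfrak h_{n+1}$. In the gapped case, take each to be the sum of a subspace of $\mathfrak h_+$ and an invariant subspace of $\mathfrak h_-$. The algebras $A_n=\mathrm{CAR}(\mathfrak h_n)$ give a local core as in Section 2.

Let $B$ be the second quantization of finitely many modes whose energies are eigenvalues of infinite multiplicity. The Jordan–Wigner transformation gives an equivariant isomorphism from $A$ onto the algebra of $I\otimes B$. We can choose it to carry $A_n$ into the algebra generated by $A_n$ and the parity operator of $B$. As in Section 9, it therefore suffices to find, for each $n,\epsilon$, **such a bath $B$ whose even and odd parts are both good.**

In the gapless case, take $M$ modes of a small energy $\theta$ and $L+1$ modes of energy $0$. Both parity parts equal the bath $Q$ of Lemma 13. For the gapped case we need a stronger form of (11).

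**Lemma 14.** *In the gapped case, for every $C$ there are split systems $G_\pm$ and baths $c_+\ge C$, $c_-\le-C$ with*
$$I\oplus(I\otimes c_\pm)\approx G_\pm\oplus(I\otimes c_\pm).$$

*Proof.* The particle–hole transformation reverses time, so it suffices to construct $c_+$. We choose, in order, a large $C'$, a large $L$, a small $\eta$ and a large $J$.

Split $\mathfrak h_{m+1}\cap\mathfrak h_+$ into its spectral components over intervals of length $\eta$. Let $p$ be the projection onto the span of these components and $\mathfrak h_{m+1}\cap\mathfrak h_-$. The finite-rank operator $v=-(1-p)hp-ph(1-p)$ has norm at most $\eta$, is supported in $\mathfrak h_+$, and vanishes on $\mathfrak h_m$. Since $h+v$ commutes with $p$, we have $k=d\Gamma(v)\in\mathcal S_m$.

For a finite-rank projection $p'$ on $\mathfrak h_+$, put
$$e=\frac\eta2\int e^{-\eta|t|}e^{ith}p'e^{-ith}\,dt,\qquad X=d\Gamma(e).$$
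Then $0\le e\le1$ and $\pm\delta X\le\eta X$. Take $p'$ so large that $\|v-eve\|_1\le\eta$, and put $k_1=d\Gamma(eve)$. The inequalities $\pm eve\le\eta e$, $(eve)^2\le\eta^2e$ and $eve\otimes eve\le\eta^2e\otimes e$ give, on Fock space,
$$\|k-k_1\|\le\eta,\qquad\pm k_1\le\eta X,\qquad k_1^2\le\eta^2(X+X^2).\tag{13}$$

We have $\|\delta((1+X/L)^{-1})\|\le\eta$, and $\operatorname{ad}X$ is bounded on $A_m$ independently of $e$. Hence, for a smooth function $F$ that is constant near infinity, $F(X/L)$ has derivative $O(\eta)$ and commutators $O(1/L)$ with the unit ball of $A_m$.

In every positive energy representation, $H\ge\frac\mu2X$. Indeed, $H-\frac\mu2X$ implements the quasi-free flow of $h-\frac\mu2e$, and this operator is at least $\mu/2$ on $\mathfrak h_+$. Vectors with spectral support close to the bottom of $H-\frac\mu2X$ are therefore annihilated by every $a(\xi)$, $\xi\in\mathfrak h_+$. They are then annihilated by $X$, so that bottom is nonnegative.

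Fix a smooth $0\le F_0\le1$, equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $y=C'F_0(X/L)$. For large $L$ we have $\|y-\mathbb E_my\|\le\epsilon$. By (13), for small $\eta$ and $0\le s\le1$,
$$H+sk+\mathbb E_my\ge C'-1.$$
Put $\Theta=\bigoplus_{j=1}^JI^{jk/J+\mathbb E_my}$. Lemma 6, and Lemma 4 with $E'=0$, give $\Theta\le I\otimes c_+$ with $c_+\ge C$, provided $C'$ was chosen large enough.

It remains to show that $I\oplus\Theta\approx I^k\oplus\Theta$. Write the cyclic permutation $j\mapsto j+1$ of $\{0,\dots,J\}$ as $e^{iZ}$, with $Z=Z^*$ and $\|Z\|\le\pi$. Fix a smooth real $F_1$, equal to $0$ on $[0,2]$ and $1$ on $[3,\infty)$, and put
$$w=\exp\big(iF_1(X/L)\otimes Z\big).$$
Diagonalizing $Z$ shows that $\delta w$ and the commutators of $w$ with $A_m$ are small, uniformly in $J$. The unitary $w$ commutes with $\operatorname{diag}(0,y,\dots,y)$, and $w-e^{iZ}$ is supported where $X\le3L$. Therefore
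$$\|Dw\|\le\|\delta w\|+2\epsilon+\|k\|/J+4\|k\,1_{[0,3L]}(X)\|.$$
By (13), this is at most $3\epsilon$ for our choices. Correct $w$ by (4) and (E1), and take $G_+=I^k$. ∎

We finish the gapped case. Since $\Sigma$ is uncountable, there are eigenvalues of infinite multiplicity $0<\lambda<\lambda+\theta$ with $\theta\le\epsilon$. Let $W_N$ be the bath of $N$ modes of each of these two energies, graded by parity.

For some $N_0$ we have $W_{N_0}=Q'\oplus Q''$, where $Q'$ is a shift of the bath $Q$ of Lemma 13 and has a fixed particle number. To obtain it, put exactly one particle in each of $L$ pairs of modes of equal energy, and in each of $M$ pairs of unequal energy.

Write $W=W_{N_0+N}=b\oplus r$, with $b=Q'\otimes W_N$. Both parity parts of $b$ are good. The $j$-particle energies of $W_N$ form a progression with step $\theta$ and $\min(j,2N-j)+1$ terms. Hence each parity part of $b$ has $\theta$-dense spectrum in $[C,\|W\|-C]$, for a constant $C$ independent of $N$.

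Choose $c_\pm$ by Lemma 14. Then take $N$ so large that, for each eigenvalue $s$ of $r$, one of the baths $s+c_\pm$ has spectrum in that interval.

For large $J$, we can assign to each vector of a parity-homogeneous eigenbasis of $r$ its own copy of the appropriate $s+c_\pm$ inside $b^{\oplus J}$, with the same parity and up to energy errors $\theta$. Apply Lemma 14 to all these disjoint summands at once, and then use the goodness of the parity parts of $b$. This shows that both parity parts of $r\oplus b^{\oplus J}$ are good.

Finally, $B=W^{\otimes J}$ is the direct sum of $(r\oplus b^{\oplus J})\otimes r^{\otimes(J-1)}$ and of tensor multiples of $b$. So both parity parts of $B$ are good. This proves Theorem B. ∎

*Proof of Corollary D.* For (1), removing one bond is an inner perturbation. Each half-chain is quasi-free by the Jordan–Wigner transformation, so Theorem B applies to both.

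For (2), almost surely there are pairwise nonadjacent sites $x_j$ such that $\sum_j\sum_{y\sim x_j}|J_{x_jy}|<\infty$ and the fields $b_{x_j}$ are dense in a neighbourhood of $0$. Removing the bonds at these sites is an inner perturbation. The resulting flow has the form in Theorem A. ∎

## 11. Proof of Theorem C

Let the tree have degree $q+1\ge3$. The interaction is $\sum_{x\sim y}(1-T_{xy})$, where $T_{xy}$ exchanges two spins and the sum runs over edges. For $s\in S^2$, let $\omega_s$ be the product state polarized in direction $s$. Its GNS Hamiltonian $H_s$ is given by the same sum on the core of vectors with finitely many reversed spins.

Let $n_x$ project onto a reversed spin at $x$. For such a vector $\xi$, put $F(x)=\|n_x\xi\|$. For neighbours $x,y$,
$$|F(x)-F(y)|^2\le\|n_x(1-T_{xy})\xi\|^2=\langle(1-T_{xy})\xi,\xi\rangle.$$
The Laplacian of the tree is bounded below by $\mu=q+1-2\sqrt q>0$. Hence $H_s\ge\mu\sum_xn_x$. So $H_s$ has a one-dimensional kernel and a spectral gap of at least $\mu$.

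Let $\mathcal C_0$ be the image of $A\rtimes_\alpha\mathbb R$ in the direct sum of these covariant representations. Because the gap is uniform, the projection $P$ onto $\ker\bigoplus_sH_s\cong\ell^2(S^2)$ belongs to $\mathcal C_0$. The corner $P\mathcal C_0P$ is the norm closure of the multiplication operators by the functions $s\mapsto\omega_s(x)$, $x\in A$. By Stone–Weierstrass,
$$P\mathcal C_0P\cong C(S^2).$$

If $\alpha$ were approximately AF, its crossed product would be an inductive limit of algebras $C_0(\mathbb R)\otimes F$ with $F$ finite-dimensional. It would then have stable rank one, as would every corner of every quotient. But $C(S^2)$ has stable rank two [R]. ∎
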